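\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short construction of low-discrepancy point sets]{A short construction of low-discrepancy point sets for non-uniform measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aistleitner and Dick proved that every Borel probability measure $\mu$ on $[0,1]^d$ admits $N$ points whose star-discrepancy with respect to $\mu$ is at most $63\sqrt d\,(2+\log_2N)^{(3d+1)/2}/N$. We give a short and self-contained proof of this theorem, in the stronger form
$$
D_N^*(x_1,\dots,x_N;\mu)\le 29\,d\,\frac{(2+\log_2N)^{d+1}}{N}.
$$
The points are chosen one at a time, each minimizing an explicit sum of exponentials. The proof needs no coloring theorem, no transference principle and no approximation of $\mu$ by a large sample. Its only analytic input is the inequality $1+y\le e^y$, together with $e^y\le 1+y+y^2$ for $|y|\le1$. All initial segments are controlled at once, so the same exponent follows for infinite sequences.
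\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\mu$ be a Borel probability measure on $[0,1]^d$. Call an axis-parallel box in $[0,1]^d$ \emph{anchored} if each of its sides has the form $[0,t]$ or $[0,t)$. The \emph{star-discrepancy} with respect to $\mu$ of points $x_1,\dots,x_N\in[0,1]^d$, which need not be distinct, is
$$
D_N^*(x_1,\dots,x_N;\mu)=\sup_{A\text{ anchored}}\left|\frac1N\sum_{n=1}^N\mathds{1}_A(x_n)-\mu(A)\right|.
$$
This quantity governs Quasi-Monte Carlo integration with respect to $\mu$: a Koksma--Hlawka inequality bounds the integration error by the discrepancy times the variation of the integrand~\cite{gotz}. For the Lebesgue measure, classical constructions have discrepancy $O_d((\log N)^{d-1}/N)$.

Beck~\cite{beck} showed that a bound of the same shape, with exponent $2d$, holds uniformly in $\mu$. Aistleitner and Dick~\cite[Theorem 1]{ad} proved that for all $d,N\ge1$ and all $\mu$ one can achieve
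\begin{equation}\label{ad1}
D_N^*(x_1,\dots,x_N;\mu)\le63\sqrt d\,\frac{(2+\log_2N)^{(3d+1)/2}}{N}.
\end{equation}
From this they deduced~\cite[Theorem 2]{ad} that some infinite sequence satisfies
\begin{equation}\label{ad2}
D_N^*(x_1,\dots,x_N;\mu)\le133\sqrt{d+1}\,\frac{(4+2\log_2N)^{(3d+4)/2}}{N}\qquad\text{for all }N\ge1.
\end{equation}
Their proof rests on Banaszczyk's vector balancing theorem~\cite{bana}. The best known exponent for point sets is $d-1/2$, with an unspecified constant depending on $d$. It is due to Aistleitner, Bilyk and Nikolov~\cite{abn}, who used Nikolov's bound~\cite{nik} for Tusn\'ady's problem. They also point out that Beck had reached the exponent $d+2$ in 1989.

The proofs in~\cite{ad,abn} have three stages. First, $\mu$ is approximated by a large sample. Second, a theorem on two-colorings is applied to the sample. Third, colorings are converted into a subsample, by rounding or by repeated halving (the \emph{transference principle}), and the size of the subsample is corrected. The second stage can now be made elementary. The self-balancing walk of Alweiss, Liu and Sawhney~\cite{als} leads to the exponent $d+1$, and this is the shortest earlier route to such bounds that we know; see~\cite{bj,dm} for its combination with halving. The Koml\'os conjecture, proved by Guo, Fang and Lu~\cite{gfl} and then in an elementary way by Karingula and Lovett~\cite{kl}, leads to the exponent $3d/2$. In both cases the other two stages remain. They are also present in the work of Smirnov and Vershynin~\cite{sv}, who reach the exponent $3d/2+1$ by moving only a small part of a random sample.

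The aim of this note is to replace all three stages by one greedy selection lemma, whose proof takes half a page. Together with the usual dyadic description of boxes, it gives the following results.

\begin{theorem}\label{th1}
For all $d,N\ge1$ and every Borel probability measure $\mu$ on $[0,1]^d$, there are points $x_1,\dots,x_N\in[0,1]^d$ with
$$
D_n^*(x_1,\dots,x_n;\mu)\le29\,d\,\frac{(2+\log_2N)^{d+1}}{n}\qquad\text{for }1\le n\le N.
$$
\end{theorem}

\begin{theorem}\label{th2}
For all $d\ge1$ and every Borel probability measure $\mu$ on $[0,1]^d$, there is a sequence $(x_n)_{n\ge1}$ in $[0,1]^d$ with
$$
D_N^*(x_1,\dots,x_N;\mu)\le39\,d\,\frac{(4+2\log_2N)^{d+1}}{N}\qquad\text{for all }N\ge1.
$$
\end{theorem}

For $L\ge2$ we have $d\le2^{d-1}\le L^{d-1}$, and therefore
$$
d\,L^{d+1}\le\sqrt d\,L^{(3d+1)/2}.
$$
So Theorem~\ref{th1} with $n=N$ implies~\eqref{ad1}, and Theorem~\ref{th2} implies~\eqref{ad2}, for every $d$ and $N$ and with smaller constants. We do not improve the exponent of~\cite{abn}; the contribution is the proof.

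The selection lemma is proved in Section~\ref{sec:sel}, where we also describe the earlier ideas on which it draws. Section~\ref{sec:open} lists some open problems, and Section~\ref{sec:proofs} derives the theorems. None of the proofs uses a result from the literature. We write $\log$ for the natural logarithm and $\|\cdot\|$ for the Euclidean norm.

\section{Greedy selection of vectors}\label{sec:sel}

In vector balancing, a list of vectors is given and one looks for signs that keep their sum small. Here we start from a centered random vector, and select a list of its values whose partial sums are small in prescribed directions.

\begin{lemma}\label{lem:sel}
Let $W\subset\R^m$ be a finite set of vectors of norm at most $1$, with $W=-W$. Let $V$ be a random vector with values in $W$ and $\E V=0$. Let $N\ge1$ and $c\ge8\log\big((N+1)\,\#W\big)$. Then there are $v_1,\dots,v_N$, each attained by $V$ with positive probability, such that
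$$
|\ip{v_1+\dots+v_n}{w}|\le c\qquad\text{for all }w\in W\text{ and }1\le n\le N.
$$
\end{lemma}

The idea is as follows. When the current sum is $s$, we average over the next step $V$ with the weight $1-\ip sV/c$. On average, a linear functional $\theta$ of the new sum then equals a shorter functional $T\theta$ of the old sum. The loss of length pays for the fluctuation of the step.

A bias which is linear in the current sum is the idea of Alweiss, Liu and Sawhney~\cite{als}, who use it to choose random signs. Inequality~\eqref{contract} below corresponds to their covariance estimate, and Dwivedi and Mackey~\cite{dm} analyze their walk by an induction on exponential moments. The closest construction is that of Ezeunala, Jha and Jiang~\cite{ejj}, which builds on the thinning method of~\cite{dfgr}. They use linear feedback as a sampling density, and obtain the exponent $d+1$ without transference for the Lebesgue measure, by means of the orthogonal Haar system and a martingale analysis. Greedy exponential potentials which include the possible steps among the test directions appear in~\cite{bjmss}, and our potential is a pessimistic estimator in the sense of Raghavan~\cite{rag}.

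We add two observations. The one-step inequality~\eqref{step} holds for every centered distribution on the unit ball, with no symmetry or orthogonality, so that signs and halving are unnecessary. Moreover, summing it along the orbits of $T$ gives a potential which never needs to increase, so that there is no random process or failure event to analyze.

\begin{proof}[Proof of Lemma~\ref{lem:sel}]
For $\theta,s\in\R^m$ put
$$
T\theta=\theta-\frac1c\,\E\big[\ip\theta V\,V\big],\qquad g(\theta,s)=\exp\big(\ip\theta s-2c\|\theta\|^2\big).
$$
Let $\|\theta\|\le1$ and $Y=\ip\theta V$, so that $|Y|\le1$. Since $\|\E[YV]\|^2\le(\E|Y|)^2\le\E Y^2$ and $c\ge1$,
\begin{equation}\label{contract}
\|T\theta\|^2=\|\theta\|^2-\frac2c\,\E Y^2+\frac1{c^2}\|\E[YV]\|^2\le\|\theta\|^2-\frac1c\,\E Y^2.
\end{equation}
In particular, $T$ maps the unit ball into itself.

Call $s$ \emph{good} if $|\ip sw|\le c$ for all $w\in W$. For good $s$, the weight $\rho=1-\ip sV/c$ lies in $[0,2]$. From $\E V=0$ we get $\E\rho=1$ and $\E[\rho Y]=\ip{T\theta-\theta}s$. Using $e^Y\le1+Y+Y^2$, and then~\eqref{contract} and $1+y\le e^y$, we find
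$$
\E\big[\rho\,e^Y\big]\le1+\ip{T\theta-\theta}s+2\,\E Y^2\le\exp\big(\ip{T\theta-\theta}s+2c\|\theta\|^2-2c\|T\theta\|^2\big).
$$
Multiplication by $g(\theta,s)$ gives
\begin{equation}\label{step}
\E\big[\rho\,g(\theta,s+V)\big]\le g(T\theta,s)\qquad\text{for good $s$ and }\|\theta\|\le1.
\end{equation}

Now define
$$
\Phi_n(s)=\sum_{w\in W}\ \sum_{k=0}^{N-n}g\big(T^kw/4,\,s\big),\qquad0\le n\le N.
$$
Then $\Phi_0(0)\le(N+1)\,\#W\le e^{c/8}$. Suppose that $\Phi_n(s)\le e^{c/8}$. The terms with $k=0$ show that $\ip ws/4-c/8\le c/8$ for all $w\in W$. As $W=-W$, this says that $s$ is good. If $n<N$, we may therefore apply~\eqref{step} to each term of $\Phi_{n+1}$ and obtain
$$
\E\big[\rho\,\Phi_{n+1}(s+V)\big]\le\sum_{w\in W}\ \sum_{k=1}^{N-n}g\big(T^kw/4,\,s\big)\le\Phi_n(s)\le e^{c/8}.
$$
The left-hand side is a weighted average. Hence $\Phi_{n+1}(s+v)\le e^{c/8}$ if $v$ minimizes $\Phi_{n+1}(s+v)$ among the values that $V$ attains with positive probability. Starting from $s=0$ and making this choice $N$ times, we obtain $v_1,\dots,v_N$ all of whose partial sums are good.
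\end{proof}

\section{Open problems}\label{sec:open}

For $d\ge3$ and large $N$, a recent preprint of Ullrich~\cite{ull} exhibits measures for which every set of $N$ points has discrepancy at least $(\log N)^{d-1-o(1)}/N$. Together with~\cite{abn}, this places the optimal exponent for general measures between $d-1$ and $d-1/2$. Its value is unknown. We also do not know whether a greedy argument as short as the one above can reach $d-1/2$.

Given the quantiles and the masses of the grid cells used in Section~\ref{sec:proofs}, our construction is deterministic. For fixed $d$, the number of arithmetic operations and evaluations of the exponential function is polynomial in $N$, but the degree grows with $d$. Can a deterministic rule achieve the bound of Theorem~\ref{th1} with only $(\log N)^{O(d)}$ operations per point, if $\mu$ can be evaluated on boxes?

\section{Proofs}\label{sec:proofs}

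To apply Lemma~\ref{lem:sel} we pass to finitely many boxes and write their indicator functions as inner products of short vectors. Both steps are standard (compare~\cite[Section 3]{als} and~\cite{mnt}). The version below allows $\mu$ to have atoms.

\begin{lemma}\label{lem:box}
Let $\mu$ and $N$ be as in Theorem~\ref{th1}, and put $\ell=2+\lfloor\log_2N\rfloor$ and $J=\{0,\dots,2^\ell-1\}^d$. There are boxes $B_j$ (possibly empty) and vectors $\psi_j\in\R^m$ for $j\in J$, and a Borel map $\varphi:[0,1]^d\to\R^m$ with at most $2^{d\ell}$ values, such that:
\begin{enumerate}
\item[(i)] for every anchored box $A$ there are $j,j'\in J$ with $B_j\subset A\subset B_{j'}$ and $\mu(B_{j'}\setminus B_j)\le d/N$;
\item[(ii)] $\mathds{1}_{B_j}(x)=\ip{\varphi(x)}{\psi_j}$ and $\|\varphi(x)\|,\|\psi_j\|\le\ell^{d/2}$ for all $x$ and $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu_i$ be the $i$-th marginal of $\mu$, and consider its quantiles
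$$
\min\{t\in[0,1]:\ \mu_i([0,t])\ge k/N\},\qquad1\le k\le N.
$$
An interval which contains none of them has $\mu_i$-measure at most $1/N$. The quantiles, taken as singletons, and the components of their complement partition $[0,1]$ into at most $2N+1\le2^\ell-1$ pieces. Number the pieces $0,1,2,\dots$ from left to right, and let $\kappa_i(x)$ be the number of the piece containing the $i$-th coordinate of $x$. Put
$$
B_j=\{x\in[0,1]^d:\ \kappa_i(x)<j_i\text{ for }1\le i\le d\}.
$$
Each side of an anchored box splits at most one piece. That piece is not a singleton, so its marginal measure is at most $1/N$. Omitting the split pieces gives $B_j$, and including them gives $B_{j'}$. This proves~(i).

Write the integers $0\le k<2^\ell$ as binary words of length $\ell$, with the most significant digit first. Define vectors $a(k)$ and $b(k)$, indexed by the binary words $p$ of length $0,\dots,\ell-1$, by
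$$
a(k)_p=\mathds{1}\{k\text{ begins with }p0\},\qquad b(k)_p=\mathds{1}\{k\text{ begins with }p1\}.
$$
Each has at most $\ell$ non-zero entries. Also $\ip{a(k)}{b(k')}=\mathds{1}\{k<k'\}$, because two distinct integers are ordered by the first digit in which they differ. Norms and inner products multiply under tensor products, so~(ii) holds with
\[
\varphi(x)=a(\kappa_1(x))\otimes\dots\otimes a(\kappa_d(x)),\qquad\psi_j=b(j_1)\otimes\dots\otimes b(j_d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Use the notation of Lemma~\ref{lem:box}, and let $R=\ell^{d/2}$. Let $X$ have distribution $\mu$, and set
$$
v(x)=\frac{\varphi(x)-\E\varphi(X)}{2R},\qquad V=v(X).
$$
Then $\E V=0$. Let $W$ consist of all the vectors $\pm v(x)$ and $\pm\psi_j/R$. They have norm at most $1$, and $\#W\le2^{d\ell+2}$. Since $N+1\le2^{\ell-1}$ and $\ell\ge2$,
$$
8\log\big((N+1)\,\#W\big)\le8\,(d\ell+\ell+1)\log2\le20\,d\ell\log2\le14\,d\ell.
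$$
So Lemma~\ref{lem:sel} applies with $c=14\,d\ell$. Choose points $x_n$ with $v(x_n)=v_n$. By~(ii), for all $n\le N$ and $j\in J$,
$$
\left|\sum_{r=1}^n\mathds{1}_{B_j}(x_r)-n\mu(B_j)\right|=2R^2\,\big|\ip{v_1+\dots+v_n}{\psi_j/R}\big|\le28\,d\,\ell^{d+1}.
$$
For an anchored box $A$, take $B_j\subset A\subset B_{j'}$ as in~(i). The number of points in $A$ lies between the numbers of points in $B_j$ and in $B_{j'}$, and $n\mu(A)$ differs from both $n\mu(B_j)$ and $n\mu(B_{j'})$ by at most $d$. Hence
\[
n\,D_n^*(x_1,\dots,x_n;\mu)\le28\,d\,\ell^{d+1}+d\le29\,d\,(2+\log_2N)^{d+1}.\qedhere
\]
\end{proof}

\emph{Remark.} Each $v_n$ is attained with positive probability. The points $x_n$ can therefore be taken in any prescribed Borel set of full $\mu$-measure, as is needed for the application to discontinuous integrands in~\cite{ad}.

\begin{proof}[Proof of Theorem~\ref{th2}]
As in~\cite{ad}, put $N_i=2^{2^i-2}$ for $i\ge1$, so that $2+\log_2N_i=2^i$. Concatenate the lists which Theorem~\ref{th1} provides for $N_1,N_2,\dots$. Suppose that the $N$-th term of the resulting sequence belongs to the $i$-th list. Then $x_1,\dots,x_N$ consists of $i-1$ complete lists and an initial segment of the next one, so
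$$
N\,D_N^*(x_1,\dots,x_N;\mu)\le29\,d\sum_{r=1}^i2^{r(d+1)}\le29\,d\cdot\frac43\cdot2^{i(d+1)}\le39\,d\,(2^i)^{d+1}.
$$
Finally, $2^i\le4+2\log_2N$. This is clear for $i=1$, and follows from $N\ge N_{i-1}$ for $i\ge2$.
\end{proof}

\end{document}
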